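\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kosc}{K_{\mathrm{osc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title[Stability for the generalised ideal flow]{A short proof of stability for the generalised ideal flow of closed planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $m\ge1$, the \emph{$m$-ideal flow} is the $L^2(ds)$-gradient flow of
\[
E_m[\gamma]=\frac12\int_\gamma k_{s^m}^2\,ds
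\]
on closed planar curves. McCoy and Wheeler proved that, from any $W^{2,2}$ curve with nonzero turning number and small oscillation of curvature, this flow exists for all time and converges exponentially to a multiply-covered circle.

We give a short, self-contained proof. It combines a gradient inequality, obtained by testing the first variation with two explicit vector fields, with one contraction argument for the curvature equation. No spectral analysis, closure charts or higher-order energy estimates are needed. The same argument gives their classification of critical points, their local well-posedness theorem and their convergence theorem for flows of bounded length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Fix an integer $m\ge1$ and write $\Sph=\R/\Z$. Consider a closed immersed curve $\gamma:\Sph\to\R^2$ with arclength $s$, length $L$, unit tangent $T$, unit normal $N$, curvature $k$ and turning number $\omega$. Its \emph{$m$-ideal energy} and its \emph{oscillation of curvature} are
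\[
E_m[\gamma]:=\frac12\int_\gamma k_{s^m}^2\,ds,
\qquad
\Kosc[\gamma]:=L\int_\gamma\Bigl(k-\frac{2\pi\omega}{L}\Bigr)^2ds .
\]
McCoy and Wheeler \cite[Theorem~1.6]{McW26} showed that the gradient flow of $E_m$ takes every $W^{2,2}$ curve with $\omega\ne0$ and small $\Kosc$ to an \emph{$\omega$-circle}, that is, a round circle covered $\omega$ times. Our aim is a simple proof of this result, which is Theorem~\ref{T:basin} below. Along the way we prove the other four principal theorems of \cite{McW26}. No result of that paper is assumed.

\subsection{On critical curves}

The negative $L^2(ds)$-gradient of $E_m$ is $\K_mN$, where
\begin{equation}\label{E:Km}
\K_m=(-1)^{m+1}k_{s^{2m+2}}-kH[k],
\qquad
H[k]:=\frac12k_{s^m}^2+\sum_{j=1}^m(-1)^jk_{s^{m-j}}k_{s^{m+j}} .
\end{equation}
The closed solutions of $\K_m=0$ were determined by means of a first integral, in \cite{AMWW20} for $m=1$ and in \cite[Theorem~1.1]{McW26} for all $m$.

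\begin{thm}[Stationary solutions]\label{T:rigid}
The smooth closed immersed critical points of $E_m$ are exactly the $\omega$-circles, $\omega\in\Z\setminus\{0\}$.
\end{thm}

\begin{rem}
This follows from scaling alone, and we claim no novelty for that observation. Zhang and Ma \cite[Section~3]{ZM26} make it for $m=2$, and the identity behind it appears for another purpose in \cite[Appendix~A]{McW26}.
\end{rem}

For the flow we need rigidity in a quantitative form.

\begin{thm}[Gradient inequality]\label{T:GI}
There is a constant $c_m>0$, depending only on $m$, such that
\[
\int_\gamma\K_m^2\,ds\ge c_m\,L^{-(2m+4)}E_m[\gamma]
\]
for all smooth closed immersed curves $\gamma$.
\end{thm}

For $\omega\ne0$, and with a constant depending on $\omega$, this is \cite[Theorem~1.4]{McW26}. The proof there follows \cite{AMWW20}. It linearises $\K_m$ at a circle, controls the resonant Fourier modes and a nonlinear remainder, and treats large energies separately. We instead vary the curve in the directions $\gamma$ and $N+(2\pi\omega/L)\gamma$. Neither variation turns the tangent, and together they give the inequality for all curves at once.

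\subsection{On the flow}

As in \cite{McW26}, curves are parametrised with constant speed, and the tangential velocity is chosen to keep them so. The \emph{$m$-ideal flow} is then
\begin{equation}\label{E:GF}\tag{GF$_m$}
\p_t\gamma=V:=\K_mN+\alpha T,
\end{equation}
where
\[
\alpha_s=k\K_m-\Lambda,\qquad\int_\gamma\alpha\,ds=0,\qquad\Lambda:=\frac1L\int_\gamma k\K_m\,ds .
\]
Call $\eta\in W^{2,2}(\Sph;\R^2)$ \emph{normalised} if it has unit speed and mean zero. Each constant-speed curve is uniquely of the form $\gamma=p+L\eta$ with $p\in\R^2$ and $\eta$ normalised. In the time variable given by $d\tau=L^{-(2m+4)}dt$, the curve $\eta$ moves by the \emph{length-normalised flow}
\begin{equation}\label{E:NGF}\tag{NGF$_m$}
\p_\tau\eta=V-\int_\eta V\,ds+\Lambda\eta ,
\end{equation}
with $V$ and $\Lambda$ computed on $\eta$ (see Lemma~\ref{L:undo}). This is the gauge-fixed equation of \cite{McW26}: the normal and tangential speeds called $F$ and $\beta_F$ there equal $\K_m+\Lambda\,\eta\cdot N$ and $\alpha+\Lambda\,\eta\cdot T$.

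By a \emph{solution} of \eqref{E:GF} or \eqref{E:NGF} we mean a family of constant-speed immersions or normalised curves, respectively, which is continuous in $W^{2,2}$ down to time zero, and which is smooth and satisfies the equation for positive time. We prove uniqueness in this class, so the solutions below are the canonical relaxed flows of \cite{McW26}.

Stability of circles was proved for $m=1$ in \cite{AMWW20}, assuming that $L^3E_1$ is small. For the free elastic flow ($m=0$) it is due to Miura and Wheeler \cite{MW25}, and Andrews and Wheeler \cite{AW25} weakened their hypothesis to smallness of $\Kosc$. Some hypothesis is needed, since both of these flows have non-circular expanders \cite{AW26}. For $m=2$, Zhang and Ma \cite{ZM26} give a quantitative small-energy theorem, which uses the gradient inequality and local theory of \cite{McW26}. The next three statements contain Theorems~1.5, 1.6 and 1.7 of \cite{McW26}, in that order.

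\begin{thm}[Local well-posedness for rough data]\label{T:LWP}
For each $R>0$ there is $\tau_0=\tau_0(m,R)>0$ such that every normalised curve $\eta_0$ with $\|k\|_{L^2}\le R$ is the initial value of exactly one solution $\eta$ of \eqref{E:NGF} on $[0,\tau_0]$. This solution extends uniquely for as long as $\|k\|_{L^2}$ stays bounded.

Suppose that $\eta$ exists on $[0,\tau_1]$, and that normalised curves $\eta_0^n$, smooth or not, converge to $\eta_0$ in $W^{2,2}$. Then their solutions exist on $[0,\tau_1]$ for large $n$, and converge to $\eta$ in $C([0,\tau_1];W^{2,2})\cap C^\infty_{\mathrm{loc}}((0,\tau_1]\times\Sph)$.
\end{thm}

\begin{thm}[Small-$\Kosc$ basin of attraction]\label{T:basin}
For each $\omega\in\Z\setminus\{0\}$ there are positive constants $\eps_{m,\omega}$ and $C_{m,\omega}$ for which the following holds. If $\eta_0$ is a normalised curve with turning number $\omega$ and $\Kosc[\eta_0]<\eps_{m,\omega}$, then \eqref{E:NGF} has exactly one solution
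\[
\eta\in C([0,\infty);W^{2,2})\cap C^\infty((0,\infty)\times\Sph)
\]
starting at $\eta_0$. On compact time intervals it depends continuously on $\eta_0$, in the sense of Theorem~\ref{T:LWP}. It satisfies
\begin{equation}\label{E:decay}
\Kosc[\eta(\tau)]\le C_{m,\omega}\Kosc[\eta_0]\,e^{-c_m\tau/2},
\end{equation}
and converges exponentially, in every $C^j$ norm, to a normalised $\omega$-circle.

For any $p_0\in\R^2$ and $L_0>0$, the unique solution of \eqref{E:GF} starting at $p_0+L_0\eta_0$ is immortal, and converges in the same sense to an $\omega$-circle of finite positive length.
\end{thm}

\begin{thm}[Convergence under a length bound]\label{T:length}
Each constant-speed $W^{2,2}$ immersion $\gamma_0$ generates a unique maximal solution $\gamma$ of \eqref{E:GF}, which depends continuously on $\gamma_0$ in the sense of Theorem~\ref{T:LWP}. Its normalisation $\eta$ is the maximal solution of \eqref{E:NGF} given by that theorem.

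If the length of $\gamma$ is bounded above, then $\omega\ne0$ and $\gamma$ is immortal. Both $\gamma$ and $\eta$ then converge in every $C^j$ norm to $\omega$-circles of finite positive length, exponentially in $t$ and in $\tau$.
\end{thm}

The proof of Theorem~\ref{T:basin} in \cite{McW26} builds rough solutions in charts on the manifold of curvatures of closed curves. It derives the decay of $\Kosc$ from a spectral gap and Gagliardo--Nirenberg estimates for seven groups of remainder terms. It then uses energy estimates of every order, and approximation by smooth flows, to reach the regime where $E_m$ is small.

Two observations remove all of these steps. First, the curvature equation makes sense for every periodic function, and it preserves closedness because $\int T\,ds$ obeys a linear ODE. So it can be solved directly in $L^2$. Second, the solution at time $\tau_0$ is a Lipschitz function of the data, from $L^2$ into every Sobolev space. Comparison with the circle gives
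\[
E_m[\eta(\tau_0)]\le C\Kosc[\eta_0],
\]
and the evolution of $\Kosc$ never has to be computed. The gradient inequality then makes $E_m$ decay, as in \cite{AMWW20,McW26}, and the same Lipschitz bound passes this decay to all derivatives.

The techniques in our local theory are classical. The tangent angle formulation is that of Hou, Lowengrub and Shelley \cite{HLS94}, and recovering a closed curve from a curvature equation goes back at least to Gage and Hamilton \cite{GH86}. Contraction in time-weighted norms is the method of Fujita and Kato \cite{FK64}. It is also used in \cite{McW26}, where Appendix~B notes that restarting it yields derivative bounds. Exponential Fourier weights come from Foias and Temam \cite{FT89}, and uniqueness by shifting the initial time from Brezis and Cazenave \cite{BC96}.

\subsection{Organisation}

The first variation is derived in Section~\ref{S:firstvar} and applied to Theorems~\ref{T:rigid} and~\ref{T:GI} in Section~\ref{S:GI}. Section~\ref{S:local} contains the local theory and the proof of Theorem~\ref{T:LWP}. Theorems~\ref{T:basin} and~\ref{T:length} follow in Section~\ref{S:basin}.

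\section{Preliminaries and first variation}\label{S:firstvar}

We identify $\R^2$ with $\C$ and write $D=\p_s$, $T=e^{i\theta}$, $N=iT$ and $k=D\theta$. Integrals are over the curve with respect to $ds$ unless indicated otherwise, and $\|\cdot\|_q$ is the $L^q$ norm. Dilation by $\rho>0$ multiplies $E_m$ by $\rho^{-(2m+1)}$, and both $\K_m$ and $V$ by $\rho^{-(2m+3)}$.

On a curve of unit length we set $\kappa:=2\pi\omega$ and $f:=k-\kappa$. Thus $\int f=0$ and $\Kosc=\|f\|_2^2$. We denote by $Pg$ the mean-zero primitive of $g-\int g$. Functions $g$ on $\Sph$ of mean zero satisfy
\begin{equation}\label{E:Poincare}
2\pi\|g\|_2\le\|Dg\|_2,\qquad\|g\|_\infty\le\|Dg\|_1 .
\end{equation}
Taking $g=T$ shows that every closed curve of unit length has
\begin{equation}\label{E:Fenchel}
\kappa^2+\Kosc=\|k\|_2^2\ge4\pi^2 .
\end{equation}

\begin{lem}[First variation]\label{L:firstvar}
Let $W$ be a smooth vector field along a smooth closed immersion $\gamma$, and write $DW=gT+\varphi N$. Then
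\[
\frac{d}{d\eps}E_m[\gamma+\eps W]\Big|_{\eps=0}
=\int\Bigl((-1)^{m+1}\varphi\,D^{2m+1}k-gH[k]\Bigr)
=-\int\K_m\,W\cdot N .
\]
\end{lem}

\begin{proof}
Let a prime denote the derivative at $\eps=0$. From $D(\gamma+\eps W)=(1+\eps g+i\eps\varphi)e^{i\theta}$ we read off $(ds)'=g\,ds$ and $\theta'=\varphi$, so the arclength derivative varies by $D'=-gD$. Varying each factor of $D^mk=D^{m+1}\theta$ in turn gives
\[
(D^mk)'=D^{m+1}\varphi-\sum_{j=0}^mD^j\bigl(g\,D^{m-j}k\bigr).
\]
Insert this in $E_m'=\int D^mk\,(D^mk)'+\frac12\int g\,(D^mk)^2$ and integrate by parts to obtain the first formula. The tangential part of $W$ generates reparametrisations, so for the second formula we may assume that $W=\phi N$. Then $g=-k\phi$ and $\varphi=D\phi$, and one more integration by parts gives the claim.
\end{proof}

For the dilation field $W=\gamma$ we have $g=1$ and $\varphi=0$. The scaling law for $E_m$ therefore gives
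\begin{equation}\label{E:dilation}
\int\K_m\,\gamma\cdot N=\int H[k]=(2m+1)E_m .
\end{equation}
Since translations do not change $E_m$, we obtain the following identities.

\begin{cor}[Energy identities]\label{C:energy}
At positive times, solutions of \eqref{E:GF} and \eqref{E:NGF} satisfy, respectively,
\[
\frac{d}{dt}E_m[\gamma]=-\int_\gamma\K_m^2,
\qquad
\frac{d}{d\tau}E_m[\eta]=-\int_\eta\K_m^2-(2m+1)\Lambda E_m[\eta].
\]
\end{cor}

\section{Rigidity and the gradient inequality}\label{S:GI}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
If $\K_m=0$, then $E_m=0$ by \eqref{E:dilation}. So $k$ is a periodic polynomial in $s$, hence constant, and the closed curve is an $\omega$-circle. Conversely, an $\omega$-circle has $E_m=0$ and so minimises $E_m$.
\end{proof}

\begin{prop}[The length-one estimate]\label{P:GI}
There is $b_m\ge1$, depending only on $m$, such that every smooth closed immersed curve of unit length satisfies
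\[
\|k\|_2\,\|D^mk\|_2\le b_m\|\K_m\|_2 .
\]
\end{prop}

\begin{proof}
Put $x:=\|D^mk\|_2$, which we may assume to be positive. By \eqref{E:Poincare},
\begin{equation}\label{E:lower}
\|D^jf\|_2\le x\quad(0\le j\le m),\qquad\|D^jf\|_\infty\le x\quad(0\le j<m).
\end{equation}
If $g$ is a smooth real function with $\int gT=0$, then $W=P(gT)$ satisfies $DW=gT$ and $\|W\|_2\le\|g\|_2$. Lemma~\ref{L:firstvar} gives
\begin{equation}\label{E:test}
\Bigl|\int gH[k]\Bigr|\le\|g\|_2\|\K_m\|_2 .
\end{equation}
The choice $g=1$, together with \eqref{E:dilation}, shows that $x^2\le\|\K_m\|_2$.

The choice $g=f$ is also allowed, because $fT=-D(N+\kappa\gamma)$. Since $H[k]=(-1)^m\kappa D^{2m}f+H[f]$, integration by parts yields
\[
\int fH[k]=\kappa x^2+\int D^mf\,\Bigl(\frac12fD^mf+\sum_{j=1}^mD^j\bigl(fD^{m-j}f\bigr)\Bigr).
\]
The bracket is a fixed linear combination of the products $D^jf\,D^{m-j}f$, $0\le j\le m$. Each has a factor of order less than $m$, so by \eqref{E:lower} its $L^2$ norm is at most $x^2$. Hence \eqref{E:test} gives $|\kappa|x^2\le x\|\K_m\|_2+Cx^3$ with $C=C(m)$. We conclude that
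\[
\|k\|_2\,x\le|\kappa|x+x^2\le\|\K_m\|_2+(C+1)x^2\le(C+2)\|\K_m\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:GI}]
The two sides scale in the same way, so assume that $L=1$. Proposition~\ref{P:GI} and \eqref{E:Fenchel} give the inequality with $c_m=8\pi^2/b_m^2$.
\end{proof}

\section{Local existence for rough initial data}\label{S:local}

\subsection{The curvature equation}

For any smooth real function $k$ on $\Sph$, whether or not it is the curvature of a closed curve, define $\K_m=\K_m[k]$ by \eqref{E:Km}, and put $\Lambda=\int k\K_m$ and $\alpha=P(k\K_m)$. If $D\theta=k$, $T=e^{i\theta}$ and $V=(\alpha+i\K_m)T$, then
\begin{equation}\label{E:DV}
DV+\Lambda T=i(D\K_m+\alpha k)T .
\end{equation}
Moreover $\|\alpha\|_\infty\le2\|k\K_m\|_1$ by \eqref{E:Poincare}, and so
\begin{equation}\label{E:means}
|\Lambda|+\Bigl|\int\alpha k\Bigr|+\Bigl|\int V\Bigr|\le C\bigl(1+\|k\|_2^2\bigr)\|\K_m\|_2 .
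\end{equation}

Differentiating \eqref{E:NGF} in $s$ gives $T_\tau=DV+\Lambda T$. By \eqref{E:DV} this is equivalent to $\theta_\tau=D\K_m+\alpha k$. If we write $\theta=\vartheta(\tau)+\kappa s+Pk$, it becomes
\begin{equation}\label{E:system}
k_\tau=D(D\K_m+\alpha k),\qquad\vartheta_\tau=\int\alpha k .
\end{equation}
The first equation involves $k$ alone. It has order $r:=2m+4$, and reads
\begin{equation}\label{E:k}
k_\tau+Ak=B(k),\qquad A:=(-D^2)^{m+2},\qquad B(k):=D(\alpha k)-D^2\bigl(kH[k]\bigr).
\end{equation}

\subsection{Solving the curvature equation}

For $0\le\tau\le1$ put $\delta=\tau^{1/r}$. Fix $a\in\{0,1\}$. For an integer $j\ge0$ and $g=\sum_{\xi\in2\pi\Z}\hat g(\xi)e^{i\xi s}$, define
\[
|g|_{j,\tau}:=\|w\hat g\|_{\ell^2},\qquad w(\xi):=(1+\delta|\xi|)^je^{a\delta|\xi|}.
\]
These norms increase with $j$ and dominate $\|g\|_2$, with equality at $\tau=0$. We use $a=1$ for existence and smoothing, and $a=0$ for uniqueness.

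\begin{lem}[Weighted estimates]\label{L:weights}
Let $0\le\sigma<\tau\le1$. There is $C_*=C_*(m)\ge1$ such that
\begin{equation}\label{E:linear}
|e^{-(\tau-\sigma)A}g|_{r-1,\tau}\le C_*(1-\sigma/\tau)^{-1+\frac1r}|g|_{0,\sigma}.
\end{equation}
If $|k|_{r-1,\tau}\le M$ and $|\tilde k|_{r-1,\tau}\le M$, then
\begin{equation}\label{E:nonlinear}
|B(k)-B(\tilde k)|_{0,\tau}+\|\K_m[k]-\K_m[\tilde k]\|_2
\le C(m,M)\,\tau^{-1+\frac1{2r}}|k-\tilde k|_{r-1,\tau}.
\end{equation}
\end{lem}

\begin{proof}
The operator $e^{-(\tau-\sigma)A}$ multiplies $\hat g(\xi)$ by $e^{-y^r}$, where $y=(\tau-\sigma)^{1/r}|\xi|$. We have
\[
1+\delta|\xi|\le(1-\sigma/\tau)^{-1/r}(1+y),\qquad\delta|\xi|\le\sigma^{1/r}|\xi|+y .
\]
So \eqref{E:linear} holds with $C_*=\sup_{y\ge0}(1+y)^{r-1}e^{y-y^r}$.

Now drop $\tau$ from the notation. Since $w(\xi+\zeta)\le w(\xi)w(\zeta)$, Young's convolution inequality gives $|gh|_j\le|g|_j\|w\hat h\|_{\ell^1}$. Apply the Cauchy--Schwarz inequality to the last factor, using $\sum_\xi(1+\delta|\xi|)^{-2}\le2/\delta$ or $\sum_{\xi\ne0}\xi^{-2}\le1$. This proves the first two of the rules
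\[
|gh|_j\le2\delta^{-1/2}|g|_j|h|_{j+1},\qquad
|g\,Ph|_j\le|g|_j|h|_j,\qquad
|Dg|_j\le\delta^{-1}|g|_{j+1},
\]
and the third is immediate. Each monomial of $kH[k]$ has three factors and $2m$ derivatives in total. As $|k|_{2m+3}\le M$, the rules give in turn
\[
|kH[k]|_2\le C\delta^{-2m-1},\qquad
|\K_m|_1\le C\delta^{-2m-2},\qquad
|\alpha k|_1\le|k|_1|\K_mk|_1\le C\delta^{-2m-\frac52}.
\]
Thus $|B(k)|_0$ and $\|\K_m\|_2$ are at most $C\delta^{-2m-\frac72}=C\tau^{-1+\frac1{2r}}$. Every term of $B$ and $\K_m$ is multilinear in copies of $k$, and we have estimated each copy separately by $|k|_{r-1}$. Replacing the copies by $\tilde k$ one at a time proves \eqref{E:nonlinear}.
\end{proof}

A \emph{solution} of \eqref{E:k} is required to be continuous in $L^2$ down to $\tau=0$, and to be smooth and satisfy the equation for $\tau>0$. Note that every constant is a solution.

\begin{prop}[Well-posedness in $L^2$]\label{P:k}
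A solution of \eqref{E:k} is determined by its initial value. For each $R>0$ there is $\tau_0=\tau_0(m,R)\in(0,1]$ such that every $k_0$ with $\|k_0\|_2\le R$ generates a solution on $[0,\tau_0]$. Any two of these solutions satisfy, for $j\ge0$ and $0<\tau\le\tau_0$,
\begin{gather}
\|D^j(k-\tilde k)(\tau)\|_2\le C(m,j)\,\tau^{-j/r}\|k_0-\tilde k_0\|_2,\label{E:smoothing}\\
\int_0^{\tau_0}\|\K_m[k]-\K_m[\tilde k]\|_2\,d\tau\le C(m,R)\|k_0-\tilde k_0\|_2 .\label{E:KL1}
\end{gather}
\end{prop}

\begin{proof}
\emph{Existence.} Let $X_a$ be the Banach space of those $k\in C([0,\tau_0];L^2)$ for which the norm $\sup_\tau|k(\tau)|_{r-1,\tau}$ is finite. Consider the Duhamel map
\[
\Phi(k)(\tau)=e^{-\tau A}k_0+\int_0^\tau e^{-(\tau-\sigma)A}B(k(\sigma))\,d\sigma .
\]
By \eqref{E:nonlinear}, $B(k)\in L^1(0,\tau_0;L^2)$, so $\Phi(k)$ is continuous in $L^2$. By \eqref{E:linear}, $\|\Phi(0)\|_{X_a}\le C_*\|k_0\|_2$. Since
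\[
\int_0^\tau(1-\sigma/\tau)^{-1+\frac1r}\sigma^{-1+\frac1{2r}}\,d\sigma=C\tau^{\frac1{2r}},
\]
the two estimates together show that $\Phi$ is $\frac12$-Lipschitz on the ball of radius $M$ in $X_a$, once $\tau_0$ is small in terms of $m$ and $M$. Take $a=1$ and $M=2C_*R$. Then $\Phi$ maps this ball into itself and has a fixed point there. The fixed points for two initial values satisfy
\[
\|k-\tilde k\|_{X_1}\le2C_*\|k_0-\tilde k_0\|_2 .
\]
This implies \eqref{E:smoothing}, because $(\delta|\xi|)^j\le j!\,e^{\delta|\xi|}$. It implies \eqref{E:KL1} by \eqref{E:nonlinear}.

\emph{Smoothness.} For $\tau>0$ the fixed point is continuous in $L^2$ and locally bounded in every $W^{j,2}$, hence continuous in every $W^{j,2}$. The same is then true of $B(k)-Ak$. So Duhamel's formula gives \eqref{E:k} in each of these spaces, and differentiating the equation repeatedly gives smoothness in time.

\emph{Uniqueness.} Take two solutions with the same initial value, and suppose first that both lie in $X_0$ on some initial interval. Both satisfy Duhamel's formula, so the Lipschitz bound for $\Phi$ makes them agree on a shorter interval. This argument can be repeated from any positive time at which they agree, since both are smooth there. Hence they coincide.

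It remains to show that an arbitrary solution $k$ lies in $X_0$ initially. For small $\eps>0$ the shifted solution $k(\eps+\cdot)$ does, as it is smooth. It therefore equals the fixed point with initial value $k(\eps)$, on an interval independent of $\eps$. Let $\eps\to0$ and use \eqref{E:smoothing} with $j=0$. On that interval $k$ equals the fixed point with initial value $k(0)$, which lies in $X_1\subset X_0$.
\end{proof}

\subsection{Recovering the curve}

A normalised curve is determined by the pair $(\vartheta,k)\in(\R/2\pi\Z)\times L^2$ through
\begin{equation}\label{E:reconstruct}
\eta=PT,\qquad T=e^{i(\vartheta+\kappa s+Pk)},\qquad\kappa=\int k .
\end{equation}
Convergence of normalised curves in $W^{2,2}$ is equivalent to convergence of their pairs, because $DT=ikT$ and $W^{1,2}$ embeds in $C^0$.

\begin{proof}[Proof of Theorem~\ref{T:LWP}]
Any solution of \eqref{E:NGF} satisfies \eqref{E:system}. By Proposition~\ref{P:k} its initial value determines $k$, and then $\vartheta$. This proves uniqueness.

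For existence, let $k$ solve \eqref{E:k} on $[0,\tau_0]$, starting from the curvature of $\eta_0$. The equation is in divergence form, so $\int k=\kappa\in2\pi\Z$ at all times. By \eqref{E:KL1} with $\tilde k=0$, the right-hand side of \eqref{E:means} is integrable in time. We may thus define $\vartheta$ by integrating \eqref{E:system} from its initial value, and then define the periodic functions $T$ and $\eta$ by \eqref{E:reconstruct}. By \eqref{E:DV} and \eqref{E:system},
\begin{equation}\label{E:T}
T_\tau=DV+\Lambda T,\qquad\text{and hence}\qquad\frac{d}{d\tau}\int T=\Lambda\int T .
\end{equation}
Since $\eta_0$ is closed and $\Lambda$ is integrable, $\int T=0$ throughout. Thus $D\eta=T$ and $\eta$ is normalised. Applying $P$ to the first identity in \eqref{E:T} gives \eqref{E:NGF}. As $\tau_0$ depends only on $m$ and $R$, restarting extends the solution for as long as $\|k\|_2$ is bounded.

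Finally let $\eta_0^n\to\eta_0$, and take $R=1+\sup_{[0,\tau_1]}\|k\|_2$. By \eqref{E:smoothing} and \eqref{E:KL1}, the curvatures converge in $C([0,\tau_0];L^2)$ and the speeds $\K_m$ converge in $L^1(0,\tau_0;L^2)$. So $\int\alpha k=\int kP(k\K_m)$ converges in $L^1(0,\tau_0)$, and the phases $\vartheta$ converge uniformly. This is convergence of the curves in $C([0,\tau_0];W^{2,2})$. For $\tau>0$, all spatial derivatives converge locally uniformly by \eqref{E:smoothing}, and the equation gives the same for time derivatives. Finitely many overlapping steps cover $[0,\tau_1]$.
\end{proof}

\begin{lem}[Undoing the normalisation]\label{L:undo}
Let $\gamma=p+L\eta$ with $\eta$ normalised, and let $dt=L^rd\tau$. Then $\gamma$ solves \eqref{E:GF} if and only if $\eta$ solves \eqref{E:NGF} and
\begin{equation}\label{E:Lp}
L_\tau=-\Lambda L,\qquad p_\tau=L\int V,
\end{equation}
where $\Lambda$ and $V$ are computed on $\eta$. Consequently the first paragraph of Theorem~\ref{T:length} holds.
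\end{lem}

\begin{proof}
By scaling, \eqref{E:GF} reads $p_\tau+L_\tau\eta+L\eta_\tau=LV$. Its mean is the equation for $p$. By \eqref{E:DV}, the $T$-component of its $s$-derivative is the equation for $L$. Given these two, it is equivalent to \eqref{E:NGF}.

Along a solution $\eta$, the proof of Theorem~\ref{T:LWP} shows that $\Lambda$ and $\int V$, like $\int\alpha k$, are integrable on compact time intervals and depend continuously on $\eta_0$ in $L^1$. So $L>0$, $p$ and $t$ are found uniquely by integration, on the whole interval of existence of $\eta$. They depend continuously on the initial data, uniformly on compact intervals and with all derivatives for $\tau>0$.
\end{proof}

\section{The small-\texorpdfstring{$\Kosc$}{Kosc} basin and flows of bounded length}\label{S:basin}

\subsection{Stability of \texorpdfstring{$\omega$}{omega}-circles}

\begin{proof}[Proof of Theorem~\ref{T:basin}]
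Uniqueness and continuous dependence follow from Theorem~\ref{T:LWP} and Lemma~\ref{L:undo}. Below, the constants $C$ and $C_j$ may depend on $m$ and $\omega$.

\emph{Smoothing.} Let $\tau_0=\tau_0(m,|\kappa|+1)$, and apply \eqref{E:smoothing} with the constant solution $\tilde k=\kappa$. Whenever $\|f(\tau)\|_2\le1$, the flow continues until time $\tau+\tau_0$, and
\begin{equation}\label{E:step}
\sup_{[\tau,\tau+\tau_0]}\|f\|_2\le C\|f(\tau)\|_2,
\qquad
\|D^jf(\tau+\tau_0)\|_2\le C_j\|f(\tau)\|_2 .
\end{equation}
In particular $x:=\|D^mf\|_2=(2E_m[\eta])^{1/2}$ satisfies $x(\tau_0)\le C\|f(0)\|_2$. Choose $\eps_{m,\omega}\le1$ so small that $\|f\|_2\le1$ on $[0,\tau_0]$ and
\[
x(\tau_0)<x_*:=\frac1{(2m+1)b_m}.
\]

\emph{Decay of the energy.} By Proposition~\ref{P:GI}, $|\Lambda|x\le\|k\|_2\,x\,\|\K_m\|_2\le b_m\|\K_m\|_2^2$. Corollary~\ref{C:energy} and Theorem~\ref{T:GI} therefore give, as long as $x\le x_*$,
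\[
\frac{d}{d\tau}E_m[\eta]\le-\Bigl(1-\frac{x}{2x_*}\Bigr)\|\K_m\|_2^2\le-\frac{c_m}2E_m[\eta].
\]
Hence $x$ stays below $x_*$ after time $\tau_0$. Since $\|f\|_2\le x<1$, the flow exists for all time, and
\[
\|f(\tau)\|_2\le x(\tau_0)e^{-c_m(\tau-\tau_0)/4}\le C\|f(0)\|_2\,e^{-c_m\tau/4}\qquad(\tau\ge\tau_0).
\]
Together with the first bound in \eqref{E:step}, this proves \eqref{E:decay}.

\emph{Convergence.} The second bound in \eqref{E:step} now shows that all derivatives of $f$ decay exponentially. So does $\K_m$, since each of its terms contains such a derivative as a factor. By \eqref{E:means}, \eqref{E:system} and \eqref{E:Lp}, the quantities $\vartheta$, $\log L$ and then $p$ converge exponentially to finite limits. By \eqref{E:reconstruct},
\[
\eta=P\bigl(e^{i(\vartheta+\kappa s+Pf)}\bigr)\longrightarrow\eta_\infty:=\frac{e^{i(\vartheta_\infty+\kappa s)}}{i\kappa},
\qquad
\gamma\longrightarrow p_\infty+L_\infty\eta_\infty,
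\]
exponentially in every $C^j$ norm. Finally, $dt/d\tau=L^r$ lies between two positive constants. So $\gamma$ is immortal, and the convergence is also exponential in $t$.
\end{proof}

\subsection{Bounded length}

\begin{proof}[Proof of Theorem~\ref{T:length}]
The first paragraph was proved in Lemma~\ref{L:undo}. Suppose that $L$ is bounded above. For $\tau>0$, Corollary~\ref{C:energy} and Theorem~\ref{T:GI} give
\[
\frac{d}{d\tau}E_m[\gamma]=-L^{2m+4}\int_\gamma\K_m^2\le-c_mE_m[\gamma].
\]
Hence, from any fixed positive time onwards,
\[
\Kosc[\eta]\le2E_m[\eta]=2L^{2m+1}E_m[\gamma]\le Ce^{-c_m\tau},
\]
with $C$ depending on the solution. The curvature of $\eta$ is therefore bounded in $L^2$. By Theorem~\ref{T:LWP}, $\eta$ exists for all $\tau\ge0$, and so $\Kosc[\eta]\to0$. Now \eqref{E:Fenchel} forces $\omega\ne0$, and Theorem~\ref{T:basin}, applied from a sufficiently late time, gives the remaining assertions.
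\end{proof}

\end{document}
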